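\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\bdry}{\partial}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tb}{tb}

\title{The Poincar\'e Homology Sphere \\ and \\ Semi-Adequate Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozsv\'ath and Szab\'o conjecture that every L-space homology sphere is a connected sum of Poincar\'e homology spheres. We consider double branched covers of semi-adequate links, under a condition that holds for all positive diagrams and for all diagrams satisfying the two-edge loop condition. We show that these covers are Stein fillable, by writing the state surface as the average of two quasipositive surfaces. It follows that the conjecture holds for them with at most finitely many prime exceptions, and that an adequate link of this kind whose cover is an L-space must be alternating.
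\end{abstract}
\maketitle

Take a connected diagram $D$ of a link $L$, drawn on a sphere in $S^3$, and give every crossing its $A$--resolution, the one that respects orientations at a positive crossing. This leaves a set of disjoint circles, with an arc in place of each crossing. The circles and arcs are the vertices and edges of the \emph{state graph} $G$, and $D$ is \emph{$A$--adequate} if $G$ has no loops. Capping the circles with disjoint disks beneath the sphere and placing a half-twisted band along each arc gives the \emph{state surface} $F$. Let $X$ be the double cover of $B^4$ branched over a pushed-in copy of $F$. Its boundary is the double branched cover $\Sigma(L)$, and its intersection form is the Gordon--Litherland form on $H_1(F)=H_1(G)$ \cite{gl}.

Call two arcs \emph{twins} if they bound an empty rectangle together with two segments of circles on which no other arc ends. Twins come from consecutive crossings of a twist region. Delete one arc from a pair of twins for as long as this is possible, and call the resulting graph $G'$. We say that $D$ is \emph{plain} if no multiple edge of $G'$ lies on a cycle of odd length. Every positive diagram is $A$--adequate and plain, since its state graph is bipartite. An $A$--adequate diagram is also plain if it satisfies the two-edge loop condition of Futer, Kalfagianni, and Purcell \cite{fkp}, which asks that crossings joining the same two circles lie in one twist region. In that case one end of any multiple edge of $G'$ has no other neighbor.

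A rational homology sphere $Y$ is an L-space if $\dim \widehat{HF}(Y)=|H_1(Y)|$; we use coefficients in $\mathbb{Z}/2$. The only known L-space homology spheres are connected sums of copies of the Poincar\'e homology sphere $P^3$ with either orientation, and a conjecture of Ozsv\'ath and Szab\'o says that there are no others. Rasmussen found a possible source of new ones in surgeries on Hedden's knots in lens spaces \cite{rasmussen}. Baker showed that these all give $P^3$, in one proof by recognizing the branch set as the torus knot $T(3,5)$ \cite{baker}. The conjecture is known for Seifert fibered spaces \cite{rustamov} and for toroidal manifolds \cite{eftekhary,hrw}, so the hyperbolic case is what remains. Among branched covers, the closest work is that of Boileau, Boyer, and Gordon \cite{bbg,bbg2}. They show that a strongly quasipositive link with an L-space cover has a definite Seifert surface, and they classify many definite links. In another direction, non-split alternating links have L-space covers \cite{os-branched}, whereas non-alternating adequate knots have thick Khovanov homology \cite{khovanov}. Thickness alone does not prevent the cover from being an L-space, as $T(3,5)$ shows. We prove the following.

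\begin{thm}
Let $D$ be a connected, plain, $A$--adequate diagram of a link $L$.
\begin{enumerate}
\item The manifold $X$ admits a Stein structure. If $G$ has a cycle of length at least three, then $X$ admits two Stein structures with different first Chern classes.
\item If $\Sigma(L)$ is an L-space homology sphere, then $L$ is a possibly empty connected sum of fibered positive knots, each of genus four and with at most $16$ crossings. If moreover $D$ is a closed braid, then each summand is $T(3,5)$, so $\Sigma(L)$ is a connected sum of copies of $P^3$.
\item If the mirror of $D$ is also plain and $A$--adequate, and $\Sigma(L)$ is an L-space, then $L$ is alternating.
\end{enumerate}
\end{thm}

Thus the conjecture holds for every knot with such a diagram that is not both fibered and positive, and the whole class produces only finitely many prime L-space homology spheres. We do not prove the conjecture in general, and we do not decide the finitely many knots left by (2) when $D$ is not a closed braid.

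The known Stein structures on branched covers of quasipositive surfaces are lifted from $B^4$. That method does not apply here, since $F$ is usually nonorientable. However, $X$ consists of two copies of $B^4$ glued along a neighborhood of $F$, and a half twist in a band can be moved from one copy to the other without changing $X$. We will move half twists until the surface in each copy is quasipositive.

\smallskip
A \emph{banded surface} is a surface in $S^3$ presented as a union of disks and bands. Its spine has a vertex in each disk and an edge along each band. Let $\xi$ be the standard contact structure on $S^3$. A \emph{Legendrian realization} of an oriented banded surface is an isotopic copy whose spine is a Legendrian graph, and whose oriented tangent planes agree with $\xi$ along the spine. The surfaces that have one are the quasipositive surfaces \cite{bi}. Near a vertex we use coordinates with $\xi=\ker(dz+r^2\,d\theta)$ in which the edges are horizontal rays. By an isotopy the rays may be given any angles in the correct cyclic order. Rounding the corners of an oriented cycle $c$ of the spine gives a Legendrian knot. Its contact framing is the surface framing, and we write $\rot(c)$ for its rotation number.

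The first lemma is a Legendrian form of Rudolph's plumbing theorem \cite{rudolph}.

\begin{lem}\label{lem:plumb}
Let $S$ be a Murasugi sum of oriented banded surfaces $S'$ and $S''$ along one of their disks. Legendrian realizations of $S'$ and $S''$ give one of $S$, in which the cycles of $S'$ and $S''$ keep their rotation numbers.
\end{lem}

\begin{proof}
Say $S'$ lies on the positive side of the common disk. Place the rays of the two spines at distinct angles, in the cyclic order that they have in $S$. In the chart for $S'$, take a small convex ball of revolution $B'\subset\{z\le 0\}$ with a flat top centered at the vertex and a flat bottom. In the chart for $S''$, take its reflection $B''\subset\{z\ge0\}$. The characteristic foliations of $\bdry B'$ and $\bdry B''$ are invariant under rotation and are singular only at the poles. So they are matched by a diffeomorphism that is the identity on the flat disk about the vertex.

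Glue the exteriors of $B'$ and $B''$ by this map. Each exterior is a tight ball, so the result is $(S^3,\xi)$ by Eliashberg's uniqueness theorem for such balls \cite{eliashberg-ball}. The two spines meet only at the vertex, and the two surfaces lie on opposite sides of the gluing sphere and share the flat disk. This is a realization of $S$. The same uniqueness theorem shows that each spine is carried to its new position by a contactomorphism of $S^3$.
\end{proof}

Let $H$ be a loopless graph on a sphere in $S^3$, with its vertices colored black and white. Let $t$ assign $0$, $1$, or $2$ to each edge, so that $t(e)=1$ exactly when the ends of $e$ have different colors. Form the banded surface $H(t)$ from a neighborhood of $H$ in the sphere by putting $t(e)$ left-handed half twists into the band at $e$. Each half twist contributes $-\tfrac12$ to the framing of a cycle through it, as the bands of $F$ do. Orient $H(t)$ like the sphere at the black vertices and oppositely at the white ones. Call $e$ \emph{flat} if $t(e)=0$. When there are no flat edges, the next construction is close to one of K\'alm\'an and Mathews \cite{km}.

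\begin{lem}\label{lem:plane}
Suppose that $H$ is connected with no cut vertex, and that the flat edges form a forest. Then $H(t)$ has a Legendrian realization. If $t\equiv1$ and $f$ is a face with $2m\ge4$ sides, then there are realizations with $\rot(\bdry f)=m-1$ and with $\rot(\bdry f)=1-m$.
\end{lem}

\begin{proof}
If $H$ has at most one edge, then $H(t)$ is a disk and there is nothing to prove. Otherwise every face is bounded by a cycle. Consider the union of the black vertices, the flat edges between black vertices, and the midpoints of the edges with $t=2$ between white vertices. Let $\Gamma$ be the boundary of a small neighborhood of this forest. Then $\Gamma$ separates black from white and crosses each edge $e$ exactly $t(e)$ times. Each component of $\Gamma$ crosses some edge, and $\Gamma$ meets every face because no cycle is flat.

If a face meets two components of $\Gamma$, then some region of that face cut along $\Gamma$ borders two different components. Band these together inside that region. This preserves the properties above, so we may repeat until each face meets just one component. Two faces that share a non-flat edge then meet the same component. The dual graph stays connected when the duals of the edges of a forest are removed, so $\Gamma$ is now connected.

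We may therefore identify our sphere with a convex sphere in $(S^3,\xi)$ whose dividing set is $\Gamma$, with the black vertices in the positive region. Every component of the complement of $H\cup\Gamma$ borders $\Gamma$. So the Legendrian realization principle \cite{honda}, in its form for graphs, makes $H$ Legendrian with every vertex a singular point of the characteristic foliation. Along an edge, $\xi$ makes one left-handed half turn relative to the sphere for each intersection with $\Gamma$. Hence the ribbon of $H$ is $H(t)$.

Now suppose $t\equiv1$. Since $H$ has no cut vertex, neither does its dual graph, so the faces other than $f$ are connected through shared edges. We may thus make $\Gamma$ connected by banding only in faces other than $f$. Then $\Gamma$ cuts off the $m$ black corners of $f$. Kanda's formula \cite{kanda} expresses $\rot(\bdry f)$ through the positive and negative regions of $f$, and gives
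\[ \rot(\bdry f)=\chi(f_+)-\chi(f_-)=m-1. \]
Starting instead with circles about the white vertices, we obtain a curve that cuts off the white corners of $f$. Then $\rot(\bdry f)=1-m$.
\end{proof}

Next suppose that connected banded surfaces $S_1$ and $S_2$ are identified by a homeomorphism respecting disks, bands, and spines. Put $S_i$ in the boundary of a copy of $B^4$. Glue the two balls along the $I$--bundle neighborhoods of the surfaces by the orientation-reversing bundle map that covers the identification. Call the result $X(S_1,S_2)$. It has two $0$--handles, a $1$--handle for each disk, and a $2$--handle for each band. The $2$--handle for an edge $e$ is attached along the union $\gamma_e$ of the two copies of $e$, with the framing given by the two bands. In particular $H_2(X(S_1,S_2))$ is the first homology of the spine. By Akbulut and Kirby \cite{ak}, we have $X=X(F,F)$.

\begin{lem}\label{lem:double}
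Suppose that $S_1$ and $S_2$ have Legendrian realizations and that their identification preserves orientations. Then the curves $\gamma_e$ form a Legendrian link in the boundary of the Stein $1$--handlebody, and each is framed by one less than its contact framing. Hence $X(S_1,S_2)$ is Stein. If a change of the realization of $S_1$ changes $\rot(c)$ by $k$, then it changes $\langle c_1,c\rangle$ by $\pm k$.
\end{lem}

\begin{proof}
The cyclic orders at corresponding vertices agree, so we may give corresponding rays the same angles. Join each pair of corresponding vertices by Weinstein's $1$--handle \cite{weinstein}. This handle is modeled on $\mathbb{R}^4$ with coordinates $(r,\theta,x,y)$ and Liouville form
\[ \tfrac12r^2\,d\theta+2x\,dy+y\,dx, \]
and its feet lie in the hyperplanes $y=\pm1$. On the feet the form is $\tfrac12r^2\,d\theta\pm dx$, so after rescaling we have $z=\pm x$ there. The two balls are therefore identified by reflection in the horizontal disk, as they are in $X(S_1,S_2)$. The Liouville form vanishes on each half-plane $\{x=0,\ \theta=\text{const}\}$. These half-planes join corresponding rays by Legendrian arcs over the handle, which makes each $\gamma_e$ Legendrian.

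The contact framing and the band framing of $\gamma_e$ agree away from the $1$--handles. By rotational symmetry, every passage over a $1$--handle contributes the same amount to their difference, and each $\gamma_e$ makes two passages. To find the total, consider a spine with one vertex and one edge. There $\gamma_e$ is the Legendrian connected sum of two knots $K_1$ and $K_2$. Its band framing is $\tb(K_1)+\tb(K_2)$, and its contact framing is $\tb(K_1)+\tb(K_2)+1$ \cite{eh}. So the contact framing always exceeds the band framing by one. Attaching $2$--handles with such framings gives a Stein manifold, and its first Chern class is represented by the cocycle whose value on each $2$--handle is the rotation number of the attaching curve \cite{eliashberg-stein,gompf}.

To compute this cocycle, trivialize $\xi$ on the two spheres so that the trivializations are standard near the vertices, and extend over the $1$--handles in a fixed way. The value on a cycle $c$ is then the sum of $\pm\rot(c)$ computed in $S_1$, of $\pm\rot(c)$ computed in $S_2$, and of terms that depend only on the angles of the rays. This gives the last claim.
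\end{proof}

\begin{proof}[Proof of the Theorem]
(1) Let $F'\subset F$ be the banded surface with spine $G'$. Each complementary region of the state circles determines a plane graph, whose vertices are the circles bounding the region and whose edges are the arcs in it. The graph $G'$ is built from these by identifying vertices in the pattern of a tree, so it is planar.

Fix a vertex of $G'$, and color each vertex by the parity of its distance from that one. An edge is monochromatic exactly when its ends are at equal distance. Such an edge lies on an odd cycle, so by plainness it is not a multiple edge. The vertices at a given distance $i>0$ span an outerplanar graph, because contracting all the nearer vertices to a point yields a planar graph in which that point is adjacent to all of them. A simple outerplanar graph has a vertex of degree at most two, so by induction its edges can be divided into two forests. Thus the monochromatic edges of $G'$ are the disjoint union of two forests $E_1$ and $E_2$. Define
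\[
(t_1(e),t_2(e))=\begin{cases}(0,2)& \text{if } e\in E_1,\\ (2,0)& \text{if } e\in E_2,\\ (1,1)&\text{otherwise.}\end{cases}
\]
Let $F_i$ be the surface with the same disks as $F'$ and with $t_i(e)$ left-handed half twists in the band at $e$.

The disks can be oriented so that untwisted bands would join them coherently: checkerboard color the complement of the circles, and orient the circles as the boundary of the shaded regions. Reversing the orientations of the white disks then orients both $F_1$ and $F_2$. As $t_1\equiv t_2 \pmod 2$, the two surfaces are identified by an orientation-preserving homeomorphism that is the identity on the disks.

Each $F_i$ has a Legendrian realization. Indeed, if a circle has arcs on both sides, then its disk together with a disk above the projection sphere forms a sphere that splits $F_i$ as a Murasugi sum (compare \cite{ozawa}). After all such splittings, each piece is the twisted neighborhood of the plane graph of one region. At a cut vertex such a piece splits further as a boundary connected sum, which is also a Murasugi sum. Hence $F_i$ is an iterated Murasugi sum of the surfaces $H(t_i)$, where $H$ runs over the blocks of $G'$. The flat edges for $t_i$ form the forest $E_i$, so Lemmas~\ref{lem:plane} and~\ref{lem:plumb} apply.

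The manifolds $X(F_1,F_2)$ and $X(F',F')$ have the same $1$--handles and the same attaching curves $\gamma_e$. Let $\varphi_e$ be the framing of $\gamma_e$ given by untwisted bands in both copies of $S^3$. In $X(F',F')$ the handle has framing $\varphi_e-1$. In $X(F_1,F_2)$ it has framing $\varphi_e-\tfrac12(t_1(e)+t_2(e))$, which is again $\varphi_e-1$. So the two manifolds are the same. By Lemma~\ref{lem:double} the link of curves $\gamma_e$ is Legendrian, and $\gamma_e$ has contact framing $\varphi_e$.

Now restore the deleted twins one at a time. Each adds a $2$--handle along a parallel copy of some $\gamma_e$, pushed off with the framing $\varphi_e$ and attached with the framing $\varphi_e-1$. We may take this copy to be a Legendrian pushoff, which again has contact framing $\varphi_e$. Therefore $X=X(F,F)$ is Stein.

Suppose that $G$ has a cycle of length at least three. Then so does $G'$. If $G'$ has an odd cycle $c$, then $c$ is one-sided in $F$, so $c\cdot c$ is odd. The class $c_1$ is characteristic, so $\langle c_1,c\rangle$ is odd. Hence our Stein structure and its conjugate have different Chern classes $c_1$ and $-c_1$.

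Otherwise $G'$ is bipartite and $t_1\equiv t_2\equiv1$. Some block has more than two vertices, so by Euler's formula it has a face $f$ with $2m\geq4$ sides. Lemmas~\ref{lem:plane} and~\ref{lem:plumb} give two realizations of $F_1$ in which $\rot(\bdry f)$ differs by $2(m-1)\ne0$. By Lemma~\ref{lem:double} they give Stein structures on $X$ with different Chern classes.

\smallskip
(2) We use two facts from Heegaard Floer homology.
\begin{itemize}
\item A symplectic filling of an L-space is negative definite \cite[Theorem 1.4]{os-genus}.
\item If two Stein structures on a $4$--manifold with boundary $Y$ induce non-isomorphic $\mathrm{Spin}^c$ structures, then their contact invariants are distinct \cite[Theorem 2]{plamenevskaya} and nonzero \cite[Theorem 1.5]{os-contact} in $\widehat{HF}(-Y)$.
\end{itemize}
Suppose that $\Sigma(L)$ is an L-space homology sphere. Then $L$ is a knot, and by (1) and the first fact the form of $X$ is negative definite and unimodular. Since $\widehat{HF}(-\Sigma(L))$ has just one nonzero element, (1) and the second fact show that $G$ has no cycle of length at least three.

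Thus $G$ is a tree with multiple edges. Call the set of all arcs joining two given circles a \emph{bundle}. As $G$ is bipartite, $F$ is orientable, and the induced orientation of $L$ makes every crossing of $D$ positive. Moreover $F$ is a Murasugi sum of the fibers of torus links $T(2,k)$, one for each bundle of $k$ arcs, so it is a fiber surface \cite{gabai}.

Say that two bundles \emph{interleave} if two arcs of one and two arcs of the other have alternating endpoints on a common circle. Divide the bundles into classes by the equivalence relation this generates. Suppose there is more than one class. Then some circle $C$ meets more than one. Since $G$ is a tree with multiple edges, the bundles at $C$ in a given class are connected by interleavings at $C$ itself. So the classes give a noncrossing partition of the endpoints on $C$, and one of its parts is an interval. The bundles ending in this interval, and everything beyond them, are separated from the rest by a curve that meets $C$ twice. By induction $D$ is a connected sum of diagrams, one for each class. The surface $F$ and its form split accordingly.

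A class that is a single arc contributes an unknot. In any other class every bundle has at least two arcs. The form of that summand is generated by cycles of length two, and these have square $-2$. Two such cycles have odd pairing if they share exactly one arc, or if they cross once in a disk. So the generators are connected by nonzero pairings, and the form is the negative of an irreducible root lattice. The only unimodular one is $E_8$. The summand is therefore a fibered positive knot of genus four. If its bundles have $k_1,\dots,k_n$ arcs, then $\sum(k_j-1)=8$ and each $k_j\ge2$. Its diagram thus has $8+n\le16$ crossings.

If $D$ is a closed braid, then the orientation above is the braid orientation or its reverse, since $L$ is a knot. So $D$ is a positive braid, and so are the summands. By Baader \cite{baader}, a prime positive braid link with definite symmetrized Seifert form is the link of a simply laced Dynkin diagram. The knot of $E_8$ is $T(3,5)$, and its double branched cover is $P^3$.

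\smallskip
(3) By (1) and the first fact above, $F$ is negative definite. The mirror of $L$ also has an L-space cover, so the state surface of the mirror of $D$ is negative definite too. Its mirror image is a positive definite spanning surface for $L$. The link $L$ is not split, because $\Sigma(L)$ is a rational homology sphere. By Greene's theorem \cite[Theorem 1.1]{greene}, a non-split link that bounds both a positive definite and a negative definite surface is alternating.
\end{proof}

The Poincar\'e sphere does occur in (2), through the closure of the positive braid $(\sigma_1\sigma_2)^5$. Its state graph is a path with multiple edges, so there is no long cycle from which to make a second Stein structure.

Plainness was used only to color $G'$. The proof applies to any connected $A$--adequate diagram for which $G'$ has a two-coloring whose monochromatic edges are a union of two forests. Such a coloring need not exist, for instance when $G'$ contains a triangle with three arcs on each side. We do not know whether (2) and (3) hold for all semi-adequate and all adequate diagrams, respectively.

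\end{document}
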